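# Guaranteed Extrapolation of Physically Recurrent Neural Networks from a Single Training Material for Multiscale Uncertainty Quantification

Claude

*Autonomous unpublished manuscript*

## Abstract

This study examines whether a surrogate trained on the homogenized response of one material can be guaranteed to remain accurate when the constituent properties change. Kovács et al. observed such extrapolation for Physically Recurrent Neural Networks (PRNNs), up to a stiffness bias. That bias is shown to be unavoidable for their architecture: over their parameter range it reaches at least 6.4%, for any network size and fiber arrangement. It is removed by coupling the material points and training on one specific creep law. Any coupled network that fits finitely many relaxation tests for this material is then accurate for a whole family of elastic moduli, hardening curves and load paths. Its error is at most a constant times the fourth root of the training error, with a constant independent of the network. Networks that fit the tests exactly exist, and the bound carries over to every quantile of the macroscopic force. The results are proved for finite element micromodels in plane stress. The constants are not of practical size, and no simulations are reported.

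## 1. Introduction

The nonlinear response of a polymer composite can be computed by attaching a micromodel to each integration point of a structure. This FE² method [1] is expensive. Uncertainty quantification (UQ) multiplies the expense, because every sample of the constituent properties calls for a new analysis. A surrogate for the micromodel is therefore most useful if it stays valid when those properties change.

PRNNs [2] place the constitutive model of the matrix between a trainable encoder and decoder. Kovács et al. [3] trained a PRNN at one parameter set and then changed the Young's modulus and yield strength inside its material points. The predictions were accurate enough to drive a Monte Carlo study. The evidence was numerical, and one systematic error remained: the predicted stiffness is proportional to the matrix modulus, whereas the true stiffness is not. Later work made the architecture thermodynamically consistent [4] and conditioned its weights on geometry [5]. Both keep the material points uncoupled.

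Deep Material Networks (DMNs) [6] and interaction-based networks [7] do couple their points through equilibrium. Gajek et al. [8] proved that linear elastic data determine the inelastic response to first order in the material contrast. Nguyen and Schneider [9] recently trained DMNs on inelastic paths at nominal parameters and tested them under perturbations of 10%. To the author's knowledge, none of these approaches bounds the error for a new nonlinear material by the training error.

Related theory treats different questions. Approximation theorems exist for operators that receive the material as an input [10], which presupposes data across materials. Input–output data are known to determine the weights of certain recurrent networks [11], and the internal variables of a learned constitutive model up to a linear map [12]. These identifiability results concern the law that generated the data.

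The present study shows that macroscopic data for one suitably chosen law control the error for other laws, at finite contrast and between models of different sizes. First, a coupled PRNN and its training material are introduced. Next, the error floor of uncoupled PRNNs is established and the extrapolation theorem is proved. Finally, the guarantee is propagated to the distribution of the structural response.

## 2. Coupled PRNN as a surrogate for a fixed microstructure

This section writes the micromodel in terms of stresses. The same equations with trainable coefficients define the network. The training material and the dataset are then described.

### 2.1. Micromodel

Plane stress and small strains are assumed, in Voigt notation with engineering shear strain. Let

$$
P=\begin{pmatrix}1&-\frac12&0\\-\frac12&1&0\\0&0&3\end{pmatrix},\qquad
Q=\begin{pmatrix}1&1&0\\1&1&0\\0&0&0\end{pmatrix}.
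$$

The von Mises stress is $\|\sigma\|=(\sigma\cdot P\sigma)^{1/2}$, and $|\cdot|$ denotes Euclidean and induced norms. An isotropic compliance has the form

$$
S=\frac{2(1+\nu)}{3E}P+\frac{1-2\nu}{3E}Q. \tag{1}
$$

The fibers are elastic, with a fixed Poisson's ratio. The matrix follows von Mises plasticity with yield stress $R(\kappa)$, where $\kappa$ is the accumulated plastic strain. A material is a tuple $\theta=(E_m,\nu_m,E_f,R)$ from a family $\Theta$ in which:

- $E_m$ and $E_f$ range over compact subintervals of $(0,\infty)$;
- $\nu_m$ ranges over a compact subinterval of $(-1,1)$;
- $R$ is any continuous curve with $R(0)\ge R_0>0$ and slope at least $h>0$.

The saturating law of [3] is included in Section 3.2. A load path is a sequence of macroscopic strains $\bar\varepsilon^1,\dots,\bar\varepsilon^n$ with $|\bar\varepsilon^i|\le\varepsilon_{\max}$. The numbers $n$ and $\varepsilon_{\max}$ are arbitrary but fixed.

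Let $\chi$ be the inverse of $R$, extended by zero below $R(0)$. Starting from $\kappa^0=0$ and $p^0=0$, the backward Euler update of the plastic strain $p$ is

$$
\kappa^i=\max\{\kappa^{i-1},\chi(\|\sigma^i\|)\},\qquad
p^i=p^{i-1}+(\kappa^i-\kappa^{i-1})\frac{P\sigma^i}{\|\sigma^i\|}. \tag{2}
$$

The micromodel is a periodic finite element model whose positive integration weights $w_j$ sum to one. Let $\mathcal X$ be its space of discretely equilibrated stress fields, which is assumed to contain the uniform fields. A strain field is compatible with $\bar\varepsilon$ exactly when

$$
\sum_jw_j\,\varepsilon_j\cdot\tau_j=\bar\varepsilon\cdot\sum_jw_j\tau_j\qquad\text{for all }\tau\in\mathcal X.
$$

Fix a reference matrix compliance $S_0$ and a reference fiber modulus $E_f^0$. Choose a basis of $\mathcal X$ that is orthonormal for the reference inner product $\sum_jw_j\tau_j\cdot S_j\tau_j'$, where $S_j$ is the reference compliance of the phase at point $j$. A field with coordinates $x$ has stress $A_jx$ at matrix point $j$ and mean stress $Mx$.

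From now on, $j$ runs over the matrix points only. Write

$$
Ax=(A_jx)_j,\qquad A^*z=\sum_jw_jA_j^Tz_j,\qquad X=A^*S_0A.
$$

The fibers contribute the compliance $\lambda(I-X)$, where $\lambda=E_f^0/E_f$. With $S_m$ the matrix compliance of $\theta$, the micromodel becomes

$$
\lambda x^i+A^*z^i=M^T\bar\varepsilon^i,\qquad
z^i=(S_m-\lambda S_0)\sigma^i+p^i,\qquad
\sigma^i=Ax^i,\qquad \bar\sigma^i=Mx^i. \tag{3}
$$

### 2.2. Network architecture

A *coupled PRNN* consists of weights $w_j>0$, matrices $A_j\in\mathbb R^{3\times d}$ for $j=1,\dots,N$, and a decoder $M\in\mathbb R^{3\times d}$, subject only to

$$
X\preceq I,\qquad \sum_jw_j\le1. \tag{4}
$$

Its prediction is defined by (2) and (3). The trainable coefficients do not depend on $\theta$, and each load step requires a solve for $d$ unknowns.

The micromodel itself is a coupled PRNN. So is any two-phase plane stress network that imposes compatibility and equilibrium in the same way, including a DMN. The consistent PRNN of [4] is the special case in which $X=I$ and the equations separate point by point. Equation (3) is also related to transformation field analysis [13].

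**Lemma 1.** *The following hold with constants that depend only on $\Theta$, $n$ and the reference properties.*

*(i) At each point, $z^i$ is a Lipschitz function of $(\sigma^1,\dots,\sigma^i)$ of the form*

$$
z^i=f_0\,Q\sigma^i+\sum_{l=1}^if_l\,P\sigma^l, \tag{5}
$$

*where the coefficients are bounded Lipschitz functions of $(\|\sigma^1\|^2,\dots,\|\sigma^i\|^2)$.*

*(ii) For every coupled PRNN, the map $H_i(x)=\lambda x+A^*z^i(Ax^1,\dots,Ax^{i-1},Ax)$ is $c$-strongly monotone in $x$ and $\ell$-Lipschitz in all its arguments.*

*(iii) Equation (3) has a unique solution, with $|x^i|\le C|M|\varepsilon_{\max}$. A sequence that satisfies (3) with residuals at most $r$ lies within $Cr$ of this solution.*

*Proof.* The function $\chi$ is $1/h$-Lipschitz and vanishes on $[0,R_0]$. The plastic increment is $(\chi(\|\sigma\|)-\kappa)_+P\sigma/\|\sigma\|$, where $\kappa\ge0$ is the maximum of the earlier values of $\chi$. Its scalar coefficient is at most $1/h$ and vanishes for $\|\sigma\|\le R_0$. Together with (1), this gives (i).

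By (4), $\sum_jw_j|A_jx|^2\le|S_0^{-1}||x|^2$, so $H_i$ is Lipschitz. Choose $c_0>0$ with $S_m\succeq c_0S_0$ on $\Theta$. The elastic part of $H_i$ satisfies

$$
\lambda(I-X)+A^*S_mA\succeq\min(\lambda,c_0)\,I.
$$

The plastic increment is the gradient of the convex function $\int_0^{\|\sigma\|}(\chi(s)-\kappa)_+\,ds$, so it is monotone. This proves (ii).

It follows that the iteration

$$
x\leftarrow x-\omega\big(H_i(x)-M^T\bar\varepsilon^i\big),\qquad \omega=c/\ell^2, \tag{6}
$$

contracts with factor $(1-c^2/\ell^2)^{1/2}$. For an approximate solution $\hat x$, strong monotonicity gives $c|\hat x^i-x^i|\le r+\ell\sum_{l<i}|\hat x^l-x^l|$. Induction proves the last claim, and $\hat x=0$ gives the bound on $x^i$. ∎

### 2.3. Training material and dataset

During training, both the micromodel and the network use the reference elastic constants. The plasticity model in the matrix is replaced by the creep law

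$$
\dot p=a\,P\sigma+b\,Q\sigma,\qquad \dot a=\|\sigma\|^2-ab,\qquad \dot b=a^2, \tag{7}
$$

written in fixed dimensionless units. The scalars $a$ and $b$ act as deviatoric and volumetric fluidities, in the spirit of rheological fluidity models [14]. The particular form (7) is designed for the proof.

The state is $\xi=(x,a,b)$, with one value of $a$ and $b$ per point. Since $x+A^*p=M^T\bar\varepsilon$, a strain jump in direction $e_\iota$ and a hold at constant strain are generated by

$$
\begin{aligned}
V_\iota&=(M^Te_\iota,\,0,\,0),\qquad \iota=1,2,3,\\
V_0(\xi)&=\big(-A^*(aPAx+bQAx),\ \|Ax\|^2-ab,\ a^2\big).
\end{aligned}
$$

Products are taken point by point. A *move* of size $t$ is the explicit step $\xi\mapsto\xi+tV_\iota(\xi)$, with $\iota\in\{0,1,2,3\}$. On the micromodel, each move is one linear solve with the same stiffness matrix.

A *test* starts from $\xi=0$, applies a sequence of moves and records the final macroscopic stress $Mx$. Fix any $t_0>0$. The dataset $\mathcal T_k$ contains all tests with at most $k$ moves, with sizes in $\{2^{-k}t_0,\,2\cdot2^{-k}t_0,\dots,t_0\}$. No microscopic field is recorded.

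Two errors in the macroscopic stress, between network and micromodel, are compared below:

- the *training error* $\mathcal E_k$ is the maximum over $\mathcal T_k$;
- the *extrapolation error* $\mathcal E_\Theta$ is the supremum over all $\theta\in\Theta$, all load paths and all steps, with law (2) in both models.

## 3. Extrapolating from a single training material

The elastic response is considered first, since it already separates the two architectures. All properties are then varied together.

### 3.1. Varying the Young's modulus of the matrix

The data of [3] are used here: $E_f=74000$ MPa, $\nu_f=0.2$, $\nu_m=0.37$, fiber fraction $c_f=0.6$, and $E_m\in[200,8000]$ MPa with reference value 3130 MPa. Let $c_m=1-c_f$.

**Proposition 1.** *Consider an uncoupled PRNN with a linear encoder and decoder, weights independent of $E_m$, and only matrix points. For any fiber arrangement, network size and training procedure, its relative error in the elastic shear stiffness exceeds 6.4% at one end of the interval of $E_m$.*

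*Proof.* Let $\mu_m$ and $\mu_f$ be the shear moduli of the phases, and $\bar\mu$ the shear entry of the homogenized stiffness. Put $\gamma=\mu_m/\mu_f$ and $\varphi(\gamma)=\mu_m/\bar\mu$. The network's stiffness is proportional to $\mu_m$, so the ratio of predicted to true stiffness is a constant multiple of $\varphi(\gamma)$.

The compliance $1/\bar\mu$ is the minimum of $\sum w\,\tau\cdot S\tau$, summed over both phases, among $\tau\in\mathcal X$ with unit mean shear. Hence $\varphi$ is a minimum of affine functions of $\gamma$ and is concave. Uniform shear is admissible, and it is exact for $\gamma=1$. Thus $\varphi(\gamma)\le c_m+c_f\gamma$ and $\varphi(1)=1$. For $\gamma_1<\gamma_2<1$,

$$
\frac{\varphi(\gamma_2)}{\varphi(\gamma_1)}
\ge1+\frac{\gamma_2-\gamma_1}{1-\gamma_1}\Big(\frac1{\varphi(\gamma_1)}-1\Big)
\ge1+\frac{c_f(\gamma_2-\gamma_1)}{c_m+c_f\gamma_1}.
$$

The endpoints are $\gamma_1\approx0.002367$ and $\gamma_2\approx0.094693$, for which the right side exceeds 1.137. Two numbers with this ratio cannot both lie within $0.137/2.137>0.064$ of one. ∎

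The proposition covers the network of [3] and the matrix-only variants of [4]. Coupling removes this floor at the seven points used in [3]. The construction is the classical Gauss quadrature of the spectral representation of effective moduli [15, 16].

**Proposition 2.** *For every fiber arrangement, a coupled PRNN with at most seven points has a relative elastic stiffness error below 0.3%, in every direction and over the whole interval of $E_m$.*

*Proof.* With $1+\zeta=3130/E_m$, the true stiffness is $\bar C=M(I+\zeta X)^{-1}M^T$. Compress $X$ to the span of the vectors $X^lM^Te_\iota$ with $l\le6$, which has dimension at most 21. The compression $X_0$ preserves $MX^lM^T$ for $l\le13$. Write $X_0=\sum_{j=1}^7W_j^TW_j$ with three rows in each $W_j$. The choice $w_j=1/7$, $A_j=\sqrt7\,S_0^{-1/2}W_j$ gives a coupled PRNN with stiffness $\bar C_0=M(I+\zeta X_0)^{-1}M^T$.

On $s\in[0,1]$, the values of $1+\zeta s$ differ by a factor of at most 15.65. Chebyshev approximation gives a polynomial $q$ of degree 13 with

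$$
|1-(1+\zeta s)q(s)|\le \beta:=2\Big(\frac{\sqrt{15.65}-1}{\sqrt{15.65}+1}\Big)^{14}<0.00145 .
$$

The matrix $Mq(X)M^T$ therefore lies between $(1\pm\beta)\bar C$, and also between $(1\pm\beta)\bar C_0$. Finally, $(1+\beta)/(1-\beta)<1.003$. ∎

Proposition 2 says nothing about the plastic range, which is the subject of the main result.

### 3.2. Varying the elastic constants and the hardening curve together

The stress concentration of a micromodel is measured by

$$
L=\max\Big\{|M|,\ \max_j|A_jM^T|,\ \max_j\sum_{j'}w_{j'}|A_jA_{j'}^T|\Big\}.
$$

This number bounds the stresses caused by a unit macroscopic strain or an eigenstrain of unit amplitude. No such bound is imposed on the network.

**Theorem 1.** *Fix $\Theta$, $n$, $\varepsilon_{\max}$, $t_0$ and the reference properties.*

*(a) For each micromodel there are $k$ and $C$ such that every coupled PRNN with $\mathcal E_k\le1$ satisfies*

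$$
\mathcal E_\Theta\le C\,\mathcal E_k^{1/4}.
$$

*(b) For every $\delta>0$ and $L_0$ there are $k$ and $\delta'>0$ such that $\mathcal E_k\le\delta'$ implies $\mathcal E_\Theta\le\delta$. This holds for every micromodel with $L\le L_0$ and every coupled PRNN.*

*(c) For every $k$ there is $N_k$ such that each micromodel admits a coupled PRNN with $\mathcal E_k=0$ and $d,N\le N_k$.*

Part (a) says that one finite dataset leaves no extrapolation bias. By (b) and (c), any accuracy $\delta$ is attained by a network whose size depends on the micromodel only through $L$.

The law of [3] is $R(\kappa)=\sigma_y-33.6\,e^{-\kappa/0.0003407}$ MPa, with $\sigma_y\in[49,109]$ MPa. Its slope tends to zero, but it is covered as follows. Put $\mathsf S=\lambda(I-X)+A^*S_mA$. Multiplying the increment of (3) by $x^i$ gives

$$
\tfrac12x^i\cdot\mathsf Sx^i-\tfrac12x^{i-1}\cdot\mathsf Sx^{i-1}+R_0\sum_jw_j(\kappa_j^i-\kappa_j^{i-1})\le(\bar\varepsilon^i-\bar\varepsilon^{i-1})\cdot Mx^i. \tag{8}
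$$

For a given micromodel, (8) bounds $x^i$, and then every $\kappa_j^i$ by some $\kappa_{\max}$ independent of $h$. Continuing $R$ linearly beyond $\kappa_{\max}$ therefore leaves the micromodel's response unchanged. Theorem 1 applies with the continued curve in the network. For this law, the constants in (b) also depend on $\kappa_{\max}$.

### 3.3. Information contained in the training data

For $u,v\in\mathbb R^d$, let $g(u,v)$ be the scalar field with values $A_ju\cdot PA_jv$. *Terms* are formal expressions generated by two rules:

1. Each $M^Te_\iota$ is a term.
2. If $u$ and $u_1,v_1,\dots,u_r,v_r$ are terms, with $r\ge1$, then so is $A^*(mTAu)$. Here $m=\prod_{l=1}^rg(u_l,v_l)$, and $T=P$ for odd $r$ and $T=Q$ for even $r$.

The same term can be evaluated in networks of any size. A quantity is called *observable* if it is a linear combination of the stresses recorded in some $\mathcal T_k$, with coefficients independent of the network. An observable differs between network and micromodel by at most a constant times $\mathcal E_k$.

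**Lemma 2.** *For arbitrary terms and $q\ge1$, the following are observable:*

$$
Mu,\qquad u\cdot v,\qquad \sum_jw_j\prod_{l=1}^{2q}g(u_l,v_l)_j .
$$

The proof uses two tools from nonlinear control. Responses encode iterated Lie derivatives [17], and the highest-order brackets of a polynomial drift with constant fields are constant [18].

*Proof.* Regard the vector fields as derivations acting on the output $y(\xi)=Mx$. A test with moves $V_{\iota_1},\dots,V_{\iota_k}$ gives a polynomial of degree less than $2^k$ in the sizes $t_1,\dots,t_k$. Differentiating at zero, first in $t_k$ and last in $t_1$, shows that the coefficient of $t_1\cdots t_k$ is $(V_{\iota_1}\cdots V_{\iota_k}y)(0)$. Interpolation on the grid of sizes recovers this coefficient, so it is observable.

Call a constant field *available* if its derivation is a noncommutative polynomial in $V_0,\dots,V_3$ with coefficients independent of the network. The jump fields are available. Because $V_0$ is quadratic, available fields $\xi_1,\xi_2$ yield the available constant field

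$$
\xi_1\circ\xi_2:=[\xi_1,[\xi_2,V_0]]=D^2V_0(\xi_1,\xi_2).
$$

Direct differentiation gives

$$
\begin{aligned}
(u,0,0)\circ(v,0,0)&=(0,\,2g(u,v),\,0),\\
(0,m,0)\circ(0,m',0)&=(0,\,0,\,2mm'),\\
(0,m,0)\circ(0,0,m')&=(0,\,-mm',\,0),\\
(u,0,0)\circ(0,m,0)&=(-A^*(mPAu),\,0,\,0),\\
(u,0,0)\circ(0,0,m)&=(-A^*(mQAu),\,0,\,0).
\end{aligned}
$$

The first three identities place odd products of $g$'s in the second slot and even products in the third. The last two then implement rule 2. By induction, $(u,0,0)$ is available for every term $u$. Applying it to $y$ gives $Mu$, which is therefore observable.

For $u\cdot v$, use induction on the nesting depth of $u$, with $v$ arbitrary. The base case is $M^Te_\iota\cdot v=e_\iota\cdot Mv$. The induction step is the reciprocity relation

$$
A^*(mTAu)\cdot v=u\cdot A^*(mTAv).
$$

Finally, the sum in the lemma equals $u_{2q}\cdot A^*(mPAv_{2q})$, where $m$ is the product of the first $2q-1$ factors. ∎

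Call (5) a *polynomial law* if its coefficients are polynomials in fields $g(u,v)$, with $f_1,\dots,f_i$ odd, and $f_0$ even without a constant term. If each $\sigma^l$ is $A$ applied to a linear combination of terms, a polynomial law $\hat z$ makes $A^*\hat z$ a linear combination of terms. The proof below replaces plasticity by such a law. The observable moments then control the effect of this replacement in the unknown network.

### 3.4. Proof of Theorem 1

All bounds in this section are uniform over $\Theta$ and the load paths. Since $MM^T$ is observable, a bound on $\mathcal E_k$ also bounds $|M|$ for the network.

**Part (a).** Let $\mathcal U$ be the span of the values of all terms in the micromodel. Choose finitely many terms $u_\alpha$ whose values form a basis of $\mathcal U$. In any network, attach to point $j$ the positive semidefinite matrix

$$
G_j=\big(g(u_\alpha,u_\beta)_j\big)_{\alpha\beta}.
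$$

Let $\Gamma$ be the finite set consisting of $0$ and the micromodel's matrices $G_j$. Positive semidefiniteness gives $\Gamma\cap(-\Gamma)=\{0\}$. Interpolate on $\Gamma\cup(-\Gamma)$ and symmetrize. This yields, for each nonzero node of $\Gamma$, an odd and an even polynomial that equal one there and vanish at all other nodes of $\Gamma$.

If $x^l=\sum_\alpha c_\alpha^lu_\alpha$, then $\|\sigma_j^l\|^2=c^l\cdot G_jc^l$. The coefficients in (5) are thus functions of $G_j$. Replace them by their interpolants at the nonzero nodes, using the even polynomials for $f_0$ and the odd ones otherwise.

The resulting polynomial law $\hat z^i$ agrees with $z^i$ at every point of the micromodel, since both vanish where $G_j=0$. Hence (6) leaves $\mathcal U$ invariant, and the micromodel's solution lies in $\mathcal U$. Its coordinates $c^i$ are bounded by Lemma 1.

Use the same coordinates in the network, and put $\hat x^i=\sum_\alpha c_\alpha^iu_\alpha$. The vector

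$$
\lambda\hat x^i+A^*\hat z^i-M^T\bar\varepsilon^i
$$

is a linear combination of finitely many fixed terms with bounded coefficients. It vanishes in the micromodel. By Lemma 2, its squared norm in the network is at most $C\mathcal E_k$ for a suitable $k$.

It remains to compare $\hat z^i$ with $z^i$ at the points of the network. Write $D(G)=\operatorname{dist}(G,\Gamma)\le|G|$. For some fixed $q$,

$$
|z^i-\hat z^i|^2\le C\,D(G)\,(1+|G|)^q. \tag{9}
$$

To see this, consider the node nearest to $G$. If it is nonzero, the exact and interpolated coefficients agree there, and they are Lipschitz and polynomial, respectively. If it is zero, use $\|\sigma^l\|^2\le C|G|=C\,D(G)$.

Now define

$$
\pi(G)=(1+|G|^2)^q\prod_{G'\in\Gamma\cup(-\Gamma)}|G-G'|^2,
$$

with Frobenius norms. This polynomial is even and vanishes on $\Gamma$. For positive semidefinite $G$ and $G'$, one has $|G+G'|\ge|G-G'|$. All nodes except the nearest also stay a fixed distance from $G$. Hence $\pi(G)\ge c'D(G)^2(1+|G|)^{2q}$ for some $c'>0$.

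The sum $\sum_jw_j\pi(G_j)$ is observable and is zero in the micromodel. After increasing $k$, inequality (9), the Cauchy–Schwarz inequality and (4) give

$$
\sum_jw_j|z_j^i-\hat z_j^i|^2\le C\Big(\sum_jw_j\pi(G_j)\Big)^{1/2}\le C\mathcal E_k^{1/2}.
$$

Thus $\hat x^i$ solves the network's equations with residual at most $C\mathcal E_k^{1/4}$. By Lemma 1, it lies within $C\mathcal E_k^{1/4}$ of the network's solution. Finally, $M\hat x^i$ differs from the micromodel's stress by at most $C\mathcal E_k$, because each $Mu_\alpha$ is observable. This proves (a).

**Part (b).** Take $\delta'$ small enough that $|M|\le L_0+1$ in both models. At each load step, apply (6) $J$ times from zero, using the final iterates of the earlier steps as history. By Lemma 1, $J$ can be fixed so that the resulting stress error is at most $\delta/4$ in both models.

Write $s=(\sigma^1,\dots,\sigma^i)$ and $\|s\|^2=\sum_l\|\sigma^l\|^2$. Given $\rho>0$ and $\eta\in(0,1]$, there are polynomial laws with

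$$
|z^i(s)-\hat z^i(s)|\le\eta\qquad\text{for }\|s\|\le2\rho. \tag{10}
$$

To construct them, multiply the coefficients in (5) by $\min(1,\|s\|^2/\eta_1)$. This changes $z^i$ by at most $C\sqrt{\eta_1}$. The new coefficients are continuous on the cube $[0,4\rho^2]^i$ and vanish at its origin. They therefore extend oddly, or evenly, to the opposite cube. Apply the Weierstrass theorem, symmetrize, and remove the constant term. The coefficients are bounded and equicontinuous over $\Theta$, so finitely many polynomials suffice for the whole family.

Repeat the $nJ$ iterations with $\hat z^i$ in place of $z^i$. The new iterates $\hat x$ are linear combinations of finitely many fixed terms. Their coefficients are bounded and are the same in both models.

The radius $\rho$ is chosen as follows. While (10) applies, $|\hat z^i(s)|\le C\|s\|+1$. By the definition of $L$, the largest point stress of a new iterate in the micromodel is then at most $C(L_0)$ times one plus the largest earlier point stress. After $nJ$ iterations, this recursion bounds all arguments by $\|s_j\|\le\rho$. The bound depends on $J$ and $L_0$ but not on $\eta$. Using this $\rho$ in (10) closes the induction.

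The network may have larger point stresses. Outside the ball, however, the error in (10) grows only polynomially. For all sufficiently large $q$,

$$
\sum_jw_j|z^i(s_j)-\hat z^i(s_j)|^2\le\eta^2+C_\eta\sum_jw_j\Big(\frac{\|s_j\|}{2\rho}\Big)^{4q}, \tag{11}
$$

with $C_\eta$ independent of $q$. The last sum is at most $2^{-4q}$ in the micromodel. By Lemma 2, it is at most $2^{-4q}+C_{\eta,q}\mathcal E_k$ in the network, for a suitable $k$. Choosing first $q$ and then $\delta'$ makes (11) at most $3\eta^2$ in both models, at every iteration.

The exact iteration is Lipschitz. The two sequences of iterates therefore differ by at most $C_J\eta$ in either model, with $C_J$ independent of $\eta$. The outputs $M\hat x$ of the two models differ by at most $C_\eta'\mathcal E_k$. Altogether,

$$
\mathcal E_\Theta\le\delta/2+2(L_0+1)C_J\eta+C_\eta'\mathcal E_k .
$$

Choose $\eta$ so that the second term is at most $\delta/4$. Then choose $q$, $k$ and $\delta'$ as above, reducing $\delta'$ until the third term is also at most $\delta/4$. None of these choices depends on the two models. This proves (b).

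**Part (c).** This step is an exact form of empirical cubature [19]. Let $n_h$ be the total number of holds in $\mathcal T_k$. Let $\mathcal X_0$ be spanned by the vectors $M^Te_\iota$ and the micromodel's increments of $x$ in all holds. Its dimension satisfies $d\le n_h+3$. Restrict $M$ and the $A_j$ to $\mathcal X_0$, in an orthonormal basis.

Seek new nonnegative weights that preserve three groups of quantities:

- the sum $\sum_jw_j$;
- the restricted matrix $X$;
- the restricted vector $A^*(aP\sigma+bQ\sigma)$ in each hold.

These are at most $1+d(d+1)/2+dn_h\le2(n_h+3)^2$ linear conditions, and the original weights satisfy them. By Carathéodory's theorem for cones, there is a solution with at most that many nonzero weights.

The resulting network satisfies (4). By induction on the moves, it has the same $x$ as the micromodel, and the same $a$ and $b$ at the retained points. Hence $\mathcal E_k=0$, with $N_k=2(n_h+3)^2$. ∎

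### 3.5. Role of the training material

The two customary kinds of training data cannot replace (7) in Theorem 1. Assume that, for each choice of elastic constants, both phases carry a nonzero mean stress under some macroscopic strain.

**Proposition 3.** *(i) Some coupled PRNN reproduces the micromodel's linear response for all elastic constants, but not its plastic response.*

*(ii) For any bounded set of load paths with law (2) and the reference elastic constants, some coupled PRNN has zero error on these paths and a wrong stiffness at every lower $E_m$.*

*Proof.* For (i), replace $(w_j,A_j)$ by $(w_j/4,\,2A_j)$. All elastic matrices are unchanged, but yielding starts at half the load. In a first load step between the two thresholds, let $x_e$ be the elastic solution and $x$ the network's solution. Then

$$
\bar\varepsilon\cdot M(x_e-x)=(x_e-x)\cdot\mathsf S(x_e-x)+x\cdot A^*p>0,
$$

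so the macroscopic stresses differ.

For (ii), add one point of weight $c_f$ whose stress is $\vartheta$ times the mean fiber stress. For small $\vartheta>0$, Jensen's inequality shows that (4) still holds. The new point also remains elastic on all the given paths. At the reference constants it has $z=0$ and no effect. At a lower $E_m$, it adds to $\mathsf S$ a positive semidefinite matrix that does not annihilate every elastic solution. This changes $M\mathsf S^{-1}M^T$. ∎

## 4. Multiscale uncertainty quantification with the coupled PRNN

The microscale guarantee is now carried to the structure. Consider a fixed macroscale mesh, loaded by $n$ prescribed displacement steps and supported so that it has no zero-strain modes. The three-point bending test of [3] is an example. Each integration point receives a random material from $\Theta$. The joint distribution is arbitrary, so spatially varying properties are allowed.

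Let $F^i$ be a reaction force in the FE² model, and $\hat F^i$ its counterpart in the network-driven model.

**Corollary 1.** *There are $\varepsilon_{\max}$ and $C$, independent of the network and of the distribution, with the following property. If $\mathcal E_1$ is sufficiently small, every realization satisfies $|\hat F^i-F^i|\le C\mathcal E_\Theta$. Consequently, for every force level $f$,*

$$
\Pr(\hat F^i\le f-C\mathcal E_\Theta)\le\Pr(F^i\le f)\le\Pr(\hat F^i\le f+C\mathcal E_\Theta).
$$

*In particular, with $k$ from Theorem 1(a), the mean and all quantiles of the force have errors of order $\mathcal E_k^{1/4}$.*

*Proof.* The micromodel's matrix $MM^T$ is positive definite, because $\mathcal X$ contains the uniform fields. Single jumps measure this matrix. For small $\mathcal E_1$, the network's $MM^T$ is therefore bounded above and below by fixed positive multiples of it.

For two strains with the same history, Lemma 1 gives, in either model,

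$$
(\bar\sigma-\bar\sigma')\cdot(\bar\varepsilon-\bar\varepsilon')\ge c|x-x'|^2\ge\frac c{\ell^2}|M^T(\bar\varepsilon-\bar\varepsilon')|^2 .
$$

Both macroscopic equilibrium equations are thus uniformly strongly monotone in the current displacements. They are also uniformly Lipschitz in the displacement history. Each has a unique solution, with strains bounded by some $\varepsilon_{\max}$ that does not depend on the network or the realization.

The network-driven solution satisfies the FE² equations with residual at most $C\mathcal E_\Theta$. The induction in Lemma 1(iii) bounds the displacement error by a multiple of $\mathcal E_\Theta$. The stresses and reactions inherit this bound. Since it holds for every realization, the probability inequalities follow. ∎

For the saturating law of [3], sum (8) over the macroscopic integration points. The right side becomes the work of the reactions on the prescribed increments. This again gives a bound $\kappa_{\max}$ independent of $h$, so the corollary also applies to that law.

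## 5. Conclusions

This paper examined whether training on one material can guarantee the accuracy of a PRNN for other materials. For the uncoupled architecture of [3] it cannot: a stiffness error above 6.4% remains for every fiber arrangement and network size. Seven coupled points suffice to reduce that elastic error below 0.3%.

In the nonlinear range, a single creep law with two internal variables provides enough information. Finitely many macroscopic tests for this law bound the error uniformly over elastic moduli, hardening curves and load paths. The bound tends to zero with the training error and applies to coupled networks of any size, including DMNs. It extends to the distribution of structural forces. Within the same class of networks, neither linear elastic data nor elastoplastic data at one parameter set give such a guarantee.

The guarantee has limitations. The datasets and constants produced by the proof are far too large for direct use, and the exponent $1/4$ is not claimed to be optimal. The quantity $L$ may grow under mesh refinement, and the fiber Poisson's ratio is held fixed. An exact fit is shown to exist, but no optimizer is shown to find it, and no speed-up over [3] is claimed. Whether small networks trained on short creep datasets achieve this transfer in practice remains to be tested.

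## References

[1] F. Feyel, J.-L. Chaboche, Comput. Methods Appl. Mech. Eng. 183 (2000) 309–330.

[2] M.A. Maia, I.B.C.M. Rocha, P. Kerfriden, F.P. van der Meer, Physically recurrent neural networks for path-dependent heterogeneous materials, Comput. Methods Appl. Mech. Eng. 407 (2023) 115934.

[3] N. Kovács, I.B.C.M. Rocha, F.P. van der Meer, C. Furtado, P.P. Camanho, Uncertainty quantification in multiscale modeling of polymer composite materials using physically recurrent neural networks, arXiv:2504.11625.

[4] M.A. Maia, K.A. Meyer, A.M.C.M. van Gils, I.B.C.M. Rocha, F.P. van der Meer, On architectural choices for interpretability and thermodynamic consistency in physically recurrent neural networks in the low-data regime, arXiv:2610.04067.

[5] J. Storm, I.B.C.M. Rocha, S. Schyck, K. Masania, F.P. van der Meer, Microstructure-conditioned surrogate models for graded multiscale optimization of mycelium composites, arXiv:2607.13688.

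[6] Z. Liu, C.T. Wu, M. Koishi, A deep material network for multiscale topology learning and accelerated nonlinear modeling of heterogeneous materials, Comput. Methods Appl. Mech. Eng. 345 (2019) 1138–1168.

[7] V.D. Nguyen, L. Noels, Interaction-based material network, Comput. Methods Appl. Mech. Eng. 389 (2022) 114300.

[8] S. Gajek, M. Schneider, T. Böhlke, On the micromechanics of deep material networks, J. Mech. Phys. Solids 142 (2020) 103984.

[9] B.H. Nguyen, M. Schneider, Learning inelastic homogenization with memory: deep material networks and discrete adjoints, arXiv:2611.32499.

[10] K. Bhattacharya, L. Cao, G. Stepaniants, A.M. Stuart, M. Trautner, Learning memory and material dependent constitutive laws, SMAI J. Comput. Math. 12 (2026) 219–267.

[11] F. Albertini, E.D. Sontag, For neural networks, function determines form, Neural Networks 6 (1993) 975–990.

[12] M. Raj, L. Cao, A. Stuart, K. Bhattacharya, A neural-network framework to learn history-dependent constitutive laws and identifiability of internal variables, arXiv:2605.14179.

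[13] G.J. Dvorak, Transformation field analysis of inelastic composite materials, Proc. R. Soc. Lond. A 437 (1992) 311–327.

[14] C. Derec, A. Ajdari, F. Lequeux, Rheology and aging: a simple approach, Eur. Phys. J. E 4 (2001) 355–361.

[15] K. Golden, G. Papanicolaou, Bounds for effective parameters of heterogeneous media by analytic continuation, Commun. Math. Phys. 90 (1983) 473–491.

[16] G.H. Golub, G. Meurant, Matrices, Moments and Quadrature with Applications, Princeton University Press, 2010.

[17] M. Fliess, Fonctionnelles causales non linéaires et indéterminées non commutatives, Bull. Soc. Math. France 109 (1981) 3–40.

[18] V. Jurdjevic, I. Kupka, Polynomial control systems, Math. Ann. 272 (1985) 361–368.

[19] J.A. Hernández, M.A. Caicedo, A. Ferrer, Dimensional hyper-reduction of nonlinear finite element models via empirical cubature, Comput. Methods Appl. Mech. Eng. 313 (2017) 687–722.
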